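\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\bL}{\mathbb L}\newcommand{\bA}{\mathbb A}
\newcommand{\bV}{\mathbb V}\newcommand{\bW}{\mathbb W}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Qed}{\hfill$\square$\medskip}

\begin{document}

\title{A Torelli theorem for surfaces with $p_g=q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a minimal surface of general type $S$ with $q=1$, let $S_n\to S$ be the \'etale cover induced by multiplication by $n$ on the Albanese curve. We prove that there is an integer $n_0$ such that every $S$ with $p_g=q=1$ is determined by the polarized Hodge structures of $S_1,\ldots,S_{n_0}$, with their cup products and Galois actions. No classification and no genericity assumption is used. In a family, one cover of explicit degree detects any variation in moduli. Bidouble covers show that the theorem fails for $q=1$ and each $p_g\geq2$.

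\noindent 2020 Mathematics Subject Classification: 14J29, 14C34.
\end{abstract}

\tableofcontents

\section{Introduction}

Minimal surfaces of general type with $p_g=q=1$ satisfy $2\le K^2\le9$. Those with $K^2\le3$ are classified in \cite{Ca}, \cite{CC}, \cite{CP}. For larger $K^2$ there are examples and lists obtained under extra hypotheses, such as Polizzi's quotients of products \cite{Po}, Rito's surfaces with an involution \cite{Ri} and the Cartwright--Steger surface \cite{CS}. A complete list is not available.

One may still ask for a complete invariant. The Hodge structure is the natural candidate, since $H^2$ is of K3 type, but it is too small. Indeed \cite{Po} contains a $5$-dimensional family with $K^2=8$, while for $K^2=8$ the periods of $H^1$ and $H^2$ depend on at most $1+2$ parameters.

We show that the missing information is carried by finitely many \'etale covers. Let $\cH_n(S)$ be the cohomology ring of $S_n$, with its Hodge structure, canonical class and Galois action (Definition \ref{datum}). The main result, Theorem \ref{main}, is the following.
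\begin{quote}\em
There is an integer $n_0$ such that two minimal surfaces of general type $S,S'$ with $p_g=q=1$ are isomorphic if and only if $\cH_n(S)\cong\cH_n(S')$ for all $n\le n_0$.
\end{quote}
This applies to all components of the moduli space, known or not. It is deduced from Theorem \ref{simple}, which allows $q=1$ and any $p_g$ provided the moving part of the Jacobian of the Albanese fibration is simple. The integer $n_0$ is not effective, but the corresponding statement for families is (Theorem \ref{family}).

Passing to a cover in order to obtain a Torelli theorem is an idea used by Horikawa for Enriques surfaces \cite{Ho}. For irregular surfaces, Reider proved infinitesimal Torelli theorems under positivity assumptions on the cotangent bundle \cite{Re}, and Bauer and Catanese studied the Torelli problem for $H^1$ and $H^2$ of surfaces isogenous to a product \cite{BC}. For $p_g=q=1$, the variation of Hodge structure of the Catanese--Ciliberto family is studied in \cite{Ly}, and periods of elliptic surfaces in \cite{EGW}. Periods twisted by torsion characters are used for arithmetic purposes in \cite{LS} and \cite{KM}. The Mellin transform and convolution formalism below comes from \cite{GL}, \cite{KW}, \cite{BSS}, and Proposition \ref{module} is an elementary case of generic vanishing ({\it cf.} \cite{PPS}).

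Section \ref{covers} describes the Hodge morphisms that are defined on the whole tower of covers: they come from morphisms between translates of Jacobian fibrations. In Section \ref{torelli} we show that an isometry of a deep cover is of this kind, recover the integral monodromy and prove the three theorems. Section \ref{examples} gives the counterexamples with $p_g\ge2$.

\bigskip
\noindent{\bf Notation and conventions}

The ground field is $\C$. Integral cohomology of surfaces is taken modulo torsion. A \emph{variation} is a polarized variation of $\Q$-Hodge structure with quasi-unipotent local monodromy. Its local system is semisimple, and the flat morphisms between two variations form a Hodge structure, whose rational $(0,0)$-classes are the morphisms of variations (\cite{De}, \cite{Sch}). A sheaf and its pullback to a cover have the same name. Translation by $a$ is denoted by $\tau_a$. For vector bundles on elliptic curves we refer to \cite{At}.

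\section{Results on Albanese covers}\label{covers}

\subsection{General facts}

Let $S$ be a minimal surface of general type with $q=1$ and let $f:S\to E=\C/\Lambda$ be its Albanese fibration, of genus $g\ge2$. Put
$$E_n:=\C/n\Lambda,\qquad E_\infty:=\C,\qquad S_n:=S\times_EE_n,\qquad G_n:=\Lambda/n\Lambda.$$

\begin{definition}\label{datum}
The datum $\cH_n(S)$ consists of the graded ring $H^*(S_n,\Z)$, its Hodge decomposition, the class of $K_{S_n}$, the sublattice $H^1(E_n,\Z)$ and the action of $G_n$.

A ring isomorphism preserving the first four items identifies the Hodge structures $H^1(E_n,\Z)$ and $H^1(E'_n,\Z)$. So it identifies $\Lambda$ with $\Lambda'$ by a $\C$-linear map, and $G_n$ with $G'_n$. It is an isomorphism $\cH_n(S)\cong\cH_n(S')$ if it is equivariant for this identification.
\end{definition}

Fix a finite non-empty set $\Sigma\subset E$ containing the critical values of $f$. Let $U=E\setminus\Sigma$, let $U_n\subset E_n$ be its preimage and write $j$ for these inclusions.

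We use Zucker's theorem \cite{Zu} in the following form. Let $\bV$ be a variation of weight $w$ on $U$ and let $F^p$ be the smallest non-zero step of its Hodge filtration. Then $H^i(E,j_*\bV)$ has a functorial Hodge structure of weight $w+i$, polarized by cup product if $i=1$. There is a vector bundle $\cF(\bV)$ on $E$, extending $F^p$, such that
\begin{equation}\label{zucker}
F^{p+1}H^{i+1}(E,j_*\bV_\C)=H^i(E,\cF(\bV)\otimes\Omega_E^1).
\end{equation}
The construction commutes with \'etale covers, applies equally to twists by unitary characters of $\Lambda$, and is compatible with the Leray spectral sequence.

Let $\bL:=R^1f_*\Z|_U$, with its unimodular symplectic form. One has $\cF(\bL_\Q)=f_*\omega_S$, of degree $\chi(\mathcal O_S)$. Denote by $F\in H^2(S_n,\Z)$ the class of a fibre and by $N_n\subset H^2(S_n,\Q)$ the span of the components of the fibres. Since $R^1f_*\Q=j_*\bL_\Q$, the Leray spectral sequence gives
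\begin{equation}\label{leray}
H_n:=H^1(E_n,j_*\bL_\Q)=N_n^\perp/\Q F,\qquad F^\perp/\Q F=H_n\oplus(N_n/\Q F),
\end{equation}
and the sum is orthogonal. Let $P_n\subset H_n$ be the image of $N_n^\perp\cap H^2(S_n,\Z)$. An integral class is orthogonal to $N_n$ exactly when it comes from a compactly supported class on the preimage of $U_n$. Hence, by the Leray spectral sequence with compact supports and Poincar\'e duality,
\begin{equation}\label{lattice}
P_n\ \text{ is the image of }\ H^1_c(U_n,\bL)=H_1(U_n,\bL).
\end{equation}

The largest local subsystem of a variation $\bV$ that is constant on $U_\infty$ is a sum of isotypic components. It is cut out by a central idempotent of $\End(\bV)$, so it is a subvariation. We call $\bV$ \emph{moving} if this subvariation is zero. There is an orthogonal decomposition
$$\bL_\Q=\bA\oplus\bW,$$
where $\bA$ is constant on $U_\infty$ and $\bW$, the \emph{moving part} of $S$, is moving. The monodromy of $\bA$ is abelian, hence finite \cite[4.2.8, 4.2.9]{De}. So $\cF(\bA)$ is a sum of torsion line bundles, and $\deg\cF(\bW)=\chi(\mathcal O_S)>0$.

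The group $H_0(U_\infty,\bL)$ is finitely generated and its rationalization is a stalk of $\bA$. Thus $\Lambda$ acts on it through a finite group. We call $n$ \emph{admissible} if $n\Lambda$ acts trivially on it; the admissible integers are the multiples of a fixed one. For such $n$, the system $\bA$ is constant on $E_n$ and
\begin{equation}\label{fixed}
H^0(E_n,\bA)=\frac{H^1(S_n,\Q)}{H^1(E_n,\Q)},\qquad
H^1(E_n,\bA)=H^1(E_n,\Q)\otimes H^0(E_n,\bA).
\end{equation}
The second identification is induced by the cup product of $S_n$.

\subsection{Hodge classes on the universal cover}

For a variation $\bV$ on $U$ and $1\le n\le\infty$, put
$$I_n(\bV):=H^1_c(E_n,j_*\bV),\qquad M(\bV):=I_\infty(\bV).$$
The space $I_n(\bV)$ is the quotient of $H_1(U_n,\bV)$ by the small loops around the punctures with invariant coefficients. The space $M(\bV)$ is a module over $R:=\Q[\Lambda]$.

Divide $E$ into a grid of equal parallelograms, the \emph{cells}, so that no edge meets $\Sigma$ and each cell contains at most one point of $\Sigma$. Lift the grid to $E_n$. Let $C_0,C_1$ be the cellular chains with coefficients in $\bV$. Let $C_2$ be the direct sum, over the cells, of the spaces of flat sections of $\bV$ on the punctured cell. The complex $C_\bullet(E_n,\bV)$ has $i$-th homology $H_c^{2-i}(E_n,j_*\bV)$.

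Let $X:=\Hom(\Lambda,\C^*)$ and let $T\subset X$ be the torus of unitary characters. For $\psi\in X$, put $M_\psi:=M(\bV)\otimes_{R,\psi}\C$. Let $\Gamma_\psi$ be the space of holomorphic sections $\sigma$ of $\cF(\bV)$ over $\C$ such that $\sigma(z+\lambda)=\psi(\lambda)\sigma(z)$. Using the polarization, $\sigma\,dz$ can be integrated over cycles with coefficients in $\bV$.

Given $a\in\C$ and a flat morphism $\theta:\bV\to\tau_a^*\bV'$, defined on the complement of a finite subset of $E$, we obtain maps $\theta_*:I_n(\bV)\to I_n(\bV')$ by translating cycles by $a$ and applying $\theta$ to the coefficients.

\begin{proposition}\label{module}
Let $\bV,\bV'$ be non-zero moving variations.
\begin{description}
\item[a)] The $R$-module $M=M(\bV)$ is non-zero, finitely generated and projective, and $H^i_c(\C,j_*\bV)=0$ for $i\ne1$. One has $I_n(\bV)=M\otimes_R\Q[G_n]$, and $M_\psi$ is the first cohomology of the corresponding twist of $j_*\bV$.
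\item[b)] Every indecomposable summand of $\cF(\bV)$ has positive degree. The spaces $\Gamma_\psi$ form a non-zero holomorphic vector bundle on $X$.
\item[c)] If $\theta:\bV\to\tau_a^*\bV'$ is flat and $\theta_*$ is a morphism of Hodge structures for some finite $n$, then $\theta$ is a morphism of variations.
\item[d)] If $\bV$ has types $(1,0),(0,1)$, then the Hodge decomposition and the Hodge metric of $M_\psi$ depend continuously on $\psi\in T$.
\end{description}
\end{proposition}

\begin{proposition}\label{vanishing}
Let $\bV$ be a moving variation of weight $2k-1$. If the image of $m\in M(\bV)$ in $I_n(\bV)$ has type $(k,k)$ for every finite $n$, then $m=0$.
\end{proposition}

\begin{proposition}\label{morphisms}
Let $\bW,\bW'$ be moving variations of weight $1$. Let $A:M(\bW)\to M(\bW')$ be an $R$-linear map that induces a morphism of Hodge structures $I_n(\bW)\to I_n(\bW')$ for every finite $n$. Then $A$ is, in a unique way, a finite sum
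$$A=\sum_{a\in\C}(\theta_a)_*,$$
where the $\theta_a:\bW\to\tau_a^*\bW'$ are morphisms of variations.
\end{proposition}

\noindent{\bf Proof of Proposition \ref{module}:}

a) The complex $C_\bullet(\C,\bV)$ consists of free $R$-modules of finite rank. Its tensor products with $\Q[G_n]$ and with a character compute the cohomology on $E_n$ and the twisted cohomology on $E$. Since $\bV$ is semisimple and moving, no twist of it by a character of $\Lambda$ has invariants or coinvariants. So at every maximal ideal of $R$ the homology is concentrated in degree $1$. Therefore $C_1\to C_0$ is surjective and $C_2\to C_1$ is split injective. By the Euler characteristic formula, the rank of $M$ is $\sum_{s\in\Sigma}\operatorname{rank}(T_s-1)>0$, where $T_s$ is the local monodromy.

b) By (\ref{zucker}) and the vanishing of the twisted $H^2$, we have $H^1(E,\cF(\bV)\otimes\alpha)=0$ for all $\alpha\in\Pic^0(E)$. This excludes summands of degree $\le0$. The second assertion follows by base change.

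c) The Euler characteristic formula shows that every complex constituent of $\bV$ has non-zero $I_n$. So $\theta\mapsto\theta_*$ is an injective morphism of Hodge structures.

d) For $\psi\in T$, the periods of $\Gamma_\psi$ form the $(2,0)$-part of the dual of $M_\psi$, by (\ref{zucker}). This part varies continuously by b). The $(0,2)$-part is obtained from $\Gamma_{\overline\psi}$ by conjugation. The $(1,1)$-part is the orthogonal complement of both for the intersection form, which is non-degenerate and polynomial in $\psi$.\Qed

\noindent{\bf Proof of Proposition \ref{vanishing}:}
We may assume that $\bV$ is a simple variation. Represent $m$ by a cycle $c$ in $U_\infty$. We can take $c$ supported on finitely many loops $\ell_i$ that meet only at a base point, where $\ell_i$ follows an arc $t_i$, turns around one puncture and returns along $t_i$. If $v_i$ is the initial coefficient of $\ell_i$ and $T_i$ is its monodromy, then the coefficient of $c$ along $t_i$ is $v_i-T_iv_i$.

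\medskip\noindent{\bf Claim 1:} {\em $\int_c\sigma\,dz=0$ for all $\psi\in X$ and $\sigma\in\Gamma_\psi$.}

\noindent{\em Proof}: The index $p$ in (\ref{zucker}) is at least $k$. If $\psi^n=1$, then $\sigma\,dz$ defines a class in $F^{k+1}I_n(\bV)$, which is orthogonal to the classes of type $(k,k)$. Integration over $c$ is a holomorphic section of the bundle dual to $(\Gamma_\psi)$. It vanishes at the torsion points, hence on $T$, hence on $X\cong(\C^*)^2$.\ $\diamondsuit$

\medskip\noindent{\bf Claim 2:} {\em Some non-zero flat endomorphism of $\bV$ kills $m$.}

\noindent{\em Proof}: Choose $0\ne\sigma\in\Gamma_1$. Claim 1 applies to $e^{tz}\sigma$ for every $t\in\C$, so all the moments $\int_cz^r\sigma\,dz$ vanish. Therefore the Cauchy integral
$$\int_c\frac{\sigma(z)\,dz}{z-w}$$
vanishes for large $|w|$, and so on the unbounded component of the complement of $\bigcup\ell_i$. This component lies on both sides of each $t_i$. The jump of the integral across $t_i$ is $\pm2\pi\sqrt{-1}\,\langle v_i-T_iv_i,\sigma\rangle$, so this holomorphic function is zero.

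Let $\bV_0\subset\bV$ consist of the local flat sections $v$ with $\langle v,\sigma\rangle\equiv0$. It is a local subsystem on $U$, because $\sigma$ is periodic, and it is proper, because $\sigma\ne0$. Modulo $\bV_0$, the cycle $c$ is a sum of small loops with invariant coefficients. So a flat projector with kernel $\bV_0$ kills $m$.\ $\diamondsuit$

\medskip
The projective module $M(\bV)$ injects into $\prod_{n<\infty}I_n(\bV)$. Hence the annihilator $\mathfrak a\subset\End(\bV)$ of $m$ is the intersection of the kernels of the maps $\End(\bV)\to I_n(\bV)(k)$, $\varepsilon\mapsto\varepsilon_*m$. These are morphisms of Hodge structures, so $\mathfrak a$ is a sub-Hodge structure. It is non-zero by Claim 2. The evaluation $\bV\to\bV\otimes\mathfrak a^\vee$ is then a non-zero morphism of variations, thus a split injection. It kills $m$, so $m=0$.\Qed

\noindent{\bf Proof of Proposition \ref{morphisms}:}
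Consider the Hodge modules $\mathcal K=j_*\bW[1]$ and $\mathcal K'=j_*\bW'[1]$, the map $\delta:E\times E\to E$, $\delta(x,y)=y-x$, and the convolution
$$\cN:=R\delta_*(\mathbb D\mathcal K\boxtimes\mathcal K'),$$
where $\mathbb D$ is Verdier duality. The base change of $\delta$ to $E_n$ has source $(E_n\times E_n)/G_n$, with $G_\infty=\Lambda$ and the diagonal action. By the K\"unneth formula, duality and Proposition \ref{module}, a), the groups $H^*_c(E_n,\cN)$ are concentrated in degree $0$, and
$$H^0_c(\C,\cN)=\Hom_R(M(\bW),M(\bW')),\qquad
H^0(E_n,\cN)=\Hom_{G_n}(I_n(\bW),I_n(\bW')).$$
The second equality respects Hodge structures. The trace map from the first group to the second sends $A$ to the induced map on $I_n$.

The complex $\cN$ is pure of weight $0$. By Saito's decomposition theorem \cite{Sa}, it is a direct sum of shifts of simple polarizable Hodge modules. Each of them is supported at a point, or is a local system on $E$, or is $j_*\bV[1]$ with $\bV$ moving. A local system on $E$ would contribute to $H^*_c(\C,\cN)$ a non-zero summand of finite dimension over $\Q$, which is impossible in a projective $R$-module. The other two kinds have non-zero $H^0_c(\C,\cdot)$, so they occur without shift. Thus
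$$\cN=\cN_0\oplus j_*\bV[1],$$
where $\cN_0$ has finite support and $\bV$ is moving of weight $-1$.

By Proposition \ref{vanishing}, the component of $A$ in $M(\bV)$ is zero. So $A$ lies in $H^0_c(\C,\cN_0)=\bigoplus_{a\in\C}(\cN_0)_a$. Since $H^0_{\{a\}}(j_*\bV[1])=0$, base change to the graph $\delta^{-1}(a)$ of $\tau_a$ gives
$$(\cN_0)_a=H^0_{\{a\}}(\cN)=\Hom(\mathcal K,\tau_a^*\mathcal K')=\{\text{flat morphisms }\bW\to\tau_a^*\bW'\}.$$
The class corresponding to $\theta$ is a correspondence supported on this graph, and it acts as $\theta_*$. This gives the unique expression of $A$, with flat $\theta_a$.

For large $n$, the points $a$ that occur are distinct in $E_n$. The maps $(\theta_a)_*$ are then the components of a Hodge class in distinct summands of $H^0(E_n,\cN)$, so they are Hodge classes. Proposition \ref{module}, c) finishes the proof.\Qed

\subsection{Cycles on deep covers}

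Let $M$ be a direct summand of $R^r$. We say that a sequence $x_n\in M\otimes_R\Q[G_n]\subset\Q[G_n]^r$, with $n\to\infty$, is \emph{bounded} if its $\ell^2$-norms are bounded and its coefficients have a common denominator.

\begin{lemma}\label{clusters}
After passing to a subsequence, a bounded sequence has the form
$$x_n=\sum_{i=1}^h\gamma_{i,n}m_i,\qquad\gamma_{i,n}\in G_n,$$
where the $m_i\in M$ are fixed and the mutual distances of the $\gamma_{i,n}$ in $E_n$ tend to infinity.

Let $D(\psi)$, $\psi\in T$, be a continuous family of endomorphisms of $M_\psi$. If $D(\psi)x_n(\psi)=0$ whenever $\psi^n=1$, then $D(\psi)m_i(\psi)=0$ for all $i$ and all $\psi\in T$.
\end{lemma}
{\bf Proof:}
The $x_n$ have a bounded number of non-zero coefficients, taken from a finite set. Along a subsequence the coefficients are fixed, and the difference of any two positions is either the class of a fixed element of $\Lambda$ or tends to infinity in $E_n$. Group the terms accordingly and project to $M$.

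Put $b_i(\psi)=D(\psi)m_i(\psi)\in\C^r$. Average the identity $|\sum_i\psi(\gamma_{i,n})b_i(\psi)|^2=0$ over the characters of $G_n$. The mixed terms tend to zero, as one sees by approximating $\langle b_i,b_{i'}\rangle$ uniformly by trigonometric polynomials. In the limit, $\sum_i\int_T|b_i|^2=0$.\Qed

Consider $M=M(\bW)$, where $\bW$ is the moving part of $S$. By Parseval's formula and Proposition \ref{module}, d), the $\ell^2$-norm and the Hodge norm on $I_n(\bW)$ are equivalent, uniformly in $n$. Moreover the map from $1$-cycles to $M\subset R^r$ extends to an $R$-linear map on $C_1(\C,\bL_\Q)$, which has a fixed denominator. So (\ref{lattice}) gives:
\begin{description}
\item[(B)] If $b$ is a fixed integer and $y_n\in\frac1bP_n$ has bounded Hodge norm, then the components of $y_n$ in $I_n(\bW)$ form a bounded sequence.
\end{description}

By a \emph{box} of size $\rho$ we mean an embedded parallelogram made of $\rho\times\rho$ cells.

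\begin{lemma}\label{cutting}
There is $\rho$ such that the following hold for every admissible $n$.
\begin{description}
\item[a)] For each box $B\subset E_n$ of size $\rho$, one has $H_0(B\cap U_n,\bL)=H_0(U_n,\bL)$.
\item[b)] Let $c\in C_1(E_n,\bL_\Q)$ be a cycle with class in $P_n$. Suppose that $c$ is supported on a subcomplex $Z$ whose complement is connected and contains a box of size $\rho$. Then $c-\partial b$ has coefficients in $\bL$, for some $b\in C_2(E_n,\bL_\Q)$ supported on the cells of $Z$.
\end{description}
\end{lemma}
{\bf Proof:}
For increasing boxes $B\subset\C$, the groups $H_0(B\cap U_\infty,\bL)$ are successive quotients of a stalk of $\bL$. They stabilize to $H_0(U_\infty,\bL)$, which equals $H_0(U_n,\bL)$ for admissible $n$. By periodicity, a) holds for all large $\rho$. Let $d_0$ be the least admissible integer. We also require that each box of size $\rho$ contain a $d_0\Lambda$-translate of every cell.

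By (\ref{lattice}), $c-\partial b_0$ is integral for some $2$-chain $b_0$. So the reduction of $b_0$ modulo $\bL$ does not jump across the edges outside $Z$. It defines a flat section of $\bL_\Q/\bL=\Hom(\bL,\Q/\Z)$ on $U_n\setminus Z$. By a) and connectedness, this section extends to a flat section $\beta$ on $U_n$.

The section $\beta\in\Hom(H_0(U_n,\bL),\Q/\Z)$ is $d_0\Lambda$-invariant. It lifts to a flat section of $\bL_\Q$ on each punctured cell outside $Z$, hence on every punctured cell. Let $b_1$ be a $2$-chain made of such lifts and equal to $b_0$ outside $Z$. Then $\partial b_1$ is integral, and we take $b=b_0-b_1$.\Qed

\section{Torelli results}\label{torelli}

\subsection{The case of a simple moving part}

The hypothesis of the next theorem holds, for instance, if a very general Albanese fibre has simple Jacobian.

\begin{theorem}\label{simple}
Let $S,S'$ be minimal surfaces of general type with $q=1$ whose moving parts $\bW,\bW'$ are simple variations. Suppose that $\cH_n(S)\cong\cH_n(S')$ for infinitely many $n$ admissible for both surfaces. Then $S\cong S'$.
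\end{theorem}
{\bf Proof:}
Let $\phi_n$ be the isomorphisms. We pass freely to subsequences. There are finitely many $\C$-linear isomorphisms between $\Lambda$ and $\Lambda'$. So we may assume that $E=E'$ and that $\phi_n$ is the identity on $H^1(E_n,\Z)$. Then $\phi_n(F)=F'$. Since $K^2>0$, the map $\phi_n$ preserves the orientation, hence the intersection form. Use the same $\Sigma$ and the same grid for both surfaces, and put $M=M(\bW)$, $M'=M(\bW')$.

\medskip\noindent{\bf Claim 1:} {\em $\phi_n(N_n)=N'_n$.}

\noindent{\em Proof}: Let $Y_n\subset S_n$ be a lift of a fixed component of a fibre of $f$. The class $\phi_n(Y_n)$ is integral, of type $(1,1)$ and orthogonal to $F'$, and its square does not depend on $n$. So its component $y_n\in H'_n$ in (\ref{leray}) has bounded Hodge norm. By Zariski's lemma, $y_n$ is obtained by subtracting a rational combination of fibre components whose denominators depend only on the fibres of $f'$. Thus $y_n\in\frac1bP'_n$ with $b$ fixed.

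By (B) and Lemma \ref{clusters}, the component of $y_n$ in $I_n(\bW')$ is $\sum\gamma_{i,n}m_i$, where each $m_i$ has type $(1,1)$ at every level. It vanishes by Proposition \ref{vanishing}. The component in $H^1(E_n,\bA')$ also vanishes, by (\ref{fixed}), because $Y_n$ is orthogonal to $H^1(E_n)\cup H^1(S_n)$.

Up to $G_n$, finitely many sequences $Y_n$ suffice to span $N_n$. So $\phi_n(N_n)\subset N'_n$, and the same argument applies to $\phi_n^{-1}$.\ $\diamondsuit$

\medskip
Therefore $\phi_n$ induces an equivariant Hodge isometry $H_n\to H'_n$ taking $P_n$ onto $P'_n$. By (\ref{fixed}) it takes $H^1(E_n,\bA)$ onto $H^1(E_n,\bA')$. So it restricts to an isometry
$$\Phi_n:I_n(\bW)\longrightarrow I_n(\bW').$$
Applying (B) to the images of fixed generators of $M$, we see that $(\Phi_n)$ is a bounded sequence for the projective module $\Hom_R(M,M')$. By Lemma \ref{clusters} and Proposition \ref{module}, d),
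\begin{equation}\label{sum}
\Phi_n=\sum_{i=1}^h\gamma_{i,n}A_i,
\end{equation}
where the $A_i:M\to M'$ are non-zero and induce morphisms of Hodge structures at every level. Proposition \ref{morphisms} applies to them.

For $A=\sum(\theta_a)_*$ put $A^\dagger=\sum(\theta_a^\dagger)_*$, where $\theta_a^\dagger:\bW'\to\tau_{-a}^*\bW$ is the adjoint for the polarizations. Then $A^\dagger$ is adjoint to $A$ for the intersection forms. Since $A$ preserves Hodge types, it is also adjoint for the Hodge metrics.

By uniqueness in Proposition \ref{morphisms}, the finite sums $\sum(\theta_a)_*$, with $\theta_a:\bW\to\tau_a^*\bW$ morphisms of variations, form a subring $\mathfrak B\subset\End_R(M)$ graded by $a\in\C$. It contains $R$. Its non-zero homogeneous elements are invertible, because $\bW$ is simple. Order the group $\C$ lexicographically. Comparing terms of top degree shows that $\mathfrak B$ has no zero divisors.

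\medskip\noindent{\bf Claim 2:} {\em $h=1$ and $A_1^\dagger A_1=1$.}

\noindent{\em Proof}: Insert (\ref{sum}) in $\Phi_n^\dagger\Phi_n=1$. The mixed terms are supported far from $0\in G_n$, so
\begin{equation}\label{unit}
\sum_iA_i^\dagger A_i=1.
\end{equation}
Since $H^1_c(\C,\bA)=0$, we have $M=I_\infty(\bL_\Q)$. Let $M_\Z\subset M$ be the image of $H_1(U_\infty,\bL)$. It is a finitely generated $\Z[\Lambda]$-module that spans $M$.

Let $m\in M_\Z$. The class $\Phi_n(m)$ lies in $P'_n$. It is represented by a sum of translates of fixed cycles representing the $A_im$. These lie in boxes of fixed size that are far from each other. Apply Lemma \ref{cutting}, b), with $Z$ the union of the boxes. Each of the cycles is homologous, inside its own box, to an integral one. Thus $A_iM_\Z\subset M'_\Z$. The same argument for $\Phi_n^{-1}=\Phi_n^\dagger$ gives $A_i^\dagger M'_\Z\subset M_\Z$.

So $Q:=A_1^\dagger A_1$ preserves $M_\Z$. Its determinant is an element of $R$ that is integral over $\Z[\Lambda]$, hence $\det Q\in\Z[\Lambda]$. The element $Q\in\mathfrak B$ is non-zero and is not a zero divisor. Thus its minimal polynomial over the fraction field of $R$ has non-zero constant term, and $\det Q\ne0$.

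By (\ref{unit}), $0\le Q(\psi)\le1$ for the Hodge metric at each $\psi\in T$. The constant coefficient $\int_T\det Q(\psi)$ of $\det Q$ is therefore an integer in $(0,1]$. It follows that $\det Q=1$ and $Q=1$. Now (\ref{unit}) leaves no room for another $A_i$.\ $\diamondsuit$

\medskip\noindent{\bf Claim 3:} {\em $A_1=\theta_*$ for some $a\in\C$ and some isomorphism of polarized variations $\theta:\bW\to\tau_a^*\bW'$.}

\noindent{\em Proof}: Write $A_1=\sum(\theta_a)_*$. The non-zero $\theta_a$ are isomorphisms, because $\bW$ and $\bW'$ are simple. Let $a_-$ and $a_+$ be the least and the greatest degree that occur. The top term of $A_1^\dagger A_1$ is $(\theta_{a_-}^\dagger)_*(\theta_{a_+})_*\ne0$, of degree $a_+-a_-$. By Claim 2 there is a single term $\theta$, and $\theta^\dagger\theta=1$.\ $\diamondsuit$

\medskip
Replace $f'$ by $\tau_{-a}\circ f'$, so that $a=0$, and choose $\Sigma$ and the grid again. This does not depend on $n$. Let $\rho$ satisfy Lemma \ref{cutting} for both surfaces, and fix one $n$ of the sequence, large compared with $\rho$. After composing $\phi_n$ with a deck transformation, we have $\Phi_n=\theta_*$.

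By (\ref{fixed}), $\phi_n$ induces an equivariant isomorphism of Hodge structures $H^0(E_n,\bA)\to H^0(E_n,\bA')$, that is, an isomorphism of variations $\theta_0:\bA\to\bA'$ on $E$. It preserves the polarization, which is $(x,y)\mapsto x\cup y\cup F$. Hence
$$\Theta:=\theta_0\oplus\theta:\bL_\Q\longrightarrow\bL'_\Q$$
is an isomorphism of polarized variations on $U$. It induces $\phi_n$ on $H_n$, so $\Theta_*P_n=P'_n$.

\medskip\noindent{\bf Claim 4:} {\em $\Theta(\bL)=\bL'$.}

\noindent{\em Proof}: Let $\ell\subset E_n$ be a closed grid line, $o$ a vertex of $\ell$ and $B$ a box of size $\rho$ containing $o$. Take $v\in\bL_o$ and transport it once along $\ell$. The boundary of this $1$-chain is supported at $o$ and is zero in $H_0(U_n,\bL)$. By Lemma \ref{cutting}, a), it bounds an integral chain in $B$. We obtain an integral cycle $c$ supported on $Z=\ell\cup B$, whose coefficients on $\ell\setminus B$ are transports of $v$.

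The class of $\Theta(c)$ lies in $P'_n$. The complement of $Z$ in the torus $E_n$ is connected and contains a box of size $\rho$. By Lemma \ref{cutting}, b), $\Theta(c)-\partial b$ is integral for some $b$ supported on $B$. Looking at an edge of $\ell$ outside $B$, we get $\Theta(v)\in\bL'_o$. So $\Theta(\bL)\subset\bL'$, with equality because both lattices are unimodular.\ $\diamondsuit$

\medskip
Polarizable integral variations of types $(1,0),(0,1)$ on $U$ correspond to abelian schemes \cite[4.4.3]{De}. So the generic fibres of $f$ and $f'$ have isomorphic principally polarized Jacobians over $\C(E)$. Over any field, an isomorphism of the polarized Jacobians of two curves of genus $\ge2$ is induced, up to sign, by an isomorphism of the curves defined over that field \cite{Se}. Hence $S$ and $S'$ are birational. Being minimal of general type, they are isomorphic.\Qed

\subsection{The case $p_g=q=1$}

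\begin{theorem}\label{main}
There is an integer $n_0$ with the following property. Two minimal surfaces of general type $S,S'$ with $p_g=q=1$ are isomorphic if and only if $\cH_n(S)\cong\cH_n(S')$ for every $n\le n_0$.
\end{theorem}
No compatibility is required between the isomorphisms for different $n$.

\medskip\noindent{\bf Proof:}
Here $\deg\cF(\bW)=\chi(\mathcal O_S)=1$. By Proposition \ref{module}, b), each non-zero summand of $\bW$ contributes a positive integer to this degree. So $\bW$ is simple. By Theorem \ref{simple}, the data $\cH_n(S)$, taken for all $n$, determine $S$.

The surfaces under consideration form a bounded family \cite{Gi}. After stratifying the base and making \'etale base changes, they are the fibres of a smooth projective family with a section over a smooth quasi-projective variety $Y$, possibly disconnected. The covers $S_n$ then also form smooth projective families. Let $Y_n\subset Y\times Y$ be the set of pairs with isomorphic $\cH_n$. We show that $Y_n$ is Zariski closed.

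The canonical class is nef and big, so it polarizes the variation $H^*(S_n)$ in the usual way. An isomorphism of data is an isometry. Hence it is an integral Hodge class of bounded norm in $\bigoplus_i\Hom(H^i(S_n),H^i(S'_n))$. By the theorem of Cattani, Deligne and Kaplan \cite{CDK}, the integral Hodge classes of bounded norm in a polarized variation form an algebraic variety that is finite over the base. The remaining conditions of Definition \ref{datum} are invariant under parallel transport, so they select connected components of this variety. The image $Y_n$ of these components is closed.

Since $Y\times Y$ is noetherian, $\bigcap_{n\ge1}Y_n=\bigcap_{n\le n_0}Y_n$ for some $n_0$.\Qed

\subsection{Families with $p_g=q=1$}

Let $d$ be the least positive integer such that $q(S_d)=\max_nq(S_n)$. It is the least common multiple of the orders of the torsion summands of $f_*\omega_S$. Both $d$ and $g$ are deformation invariants.

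\begin{theorem}\label{family}
Consider a smooth family of minimal surfaces of general type with $p_g=q=1$ over a connected complex manifold. Let $n$ be a multiple of $d$ such that $n^2>2g$. If the Hodge structures on $H^1(S_n)$ and $H^2(S_n)$ are locally constant, then all surfaces of the family are isomorphic.
\end{theorem}
For example, $n=3$ suffices if $f_*\omega_S$ is indecomposable and $g\le4$.

\medskip\noindent{\bf Proof:}
Let $S$ be a member of the family and $\xi\in H^1(S,T_S)$ a Kodaira--Spencer class. For $\alpha\in\Pic^0(E)$, contraction with $\xi$ gives
$$\kappa_\alpha:H^0(S,\omega_S\otimes\alpha)\longrightarrow H^1(S,\Omega_S^1\otimes\alpha).$$
The derivative of $H^{2,0}(S_m)$ is the sum of the $\kappa_\alpha$ with $\alpha^m=\mathcal O_E$. So $\kappa_\alpha=0$ if $\alpha^n=\mathcal O_E$. We show that the other $\kappa_\alpha$ vanish too.

The bundle $V:=\cF(\bW)$ is indecomposable of degree $1$, hence stable. Let $r\le g$ be its rank. If $\alpha^n\ne\mathcal O_E$, then by the choice of $d$
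\begin{equation}\label{generic}
H^0(S,\Omega^1_S\otimes\alpha)=0,\qquad H^0(S,\omega_S\otimes\alpha)=H^0(E,V\otimes\alpha).
\end{equation}
Each $V\otimes\alpha$ has a non-zero section, unique up to a scalar. These sections give a map
$$e:\bigoplus_{\alpha^n=\mathcal O_E}\alpha^{-1}\longrightarrow V.$$
A subsheaf of degree $0$ of the source is a sum of some of the $\alpha^{-1}$. Therefore every non-zero subsheaf of $\ker e$ has negative degree. As $n^2>r$, the kernel is non-zero, and so the image has positive degree. Proper subsheaves of $V$ have degree $\le0$, thus $e$ is surjective. It follows that $\ker e$ is stable, of slope
$$-\frac1{n^2-r}>-\frac1g.$$

The bundle $\cG:=f_*\Omega^1_S$ has rank at most $g+1$. By (\ref{generic}) it has no summand of positive degree. Write $\cG=\cG_0\oplus\cG_-$, collecting the indecomposable summands of degree zero and of negative degree. Since $H^0(\cG)\ne0$, we have $\cG_0\ne0$. So the summands of $\cG_-$ have slope at most $-1/g$, and
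$$\Hom(\ker e,\cG_-)=0.$$

The class $\xi$ defines a morphism $V\to Rf_*\Omega^1_S[1]$ whose composition with $e$ is zero. As $e$ is surjective, the induced map $V\to R^1f_*\Omega_S^1$ vanishes. By the Leray spectral sequence, the morphism is given by a class $\eta\in\Ext^1(V,\cG)$ with $e^*\eta=0$. So $\eta$ comes from $\Hom(\ker e,\cG)$, and lies in $\Ext^1(V,\cG_0)$. For $\alpha^n\ne\mathcal O_E$, the map $\kappa_\alpha$ thus factors through $H^1(E,\cG_0\otimes\alpha)$. This group vanishes by (\ref{generic}) and Riemann--Roch.

Hence $H^{2,0}(S_m)$ is flat for every $m$, and the Hodge structure on $H^2(S_m)$ is locally constant. The same holds for $H^1(S_m,\Q)\subset H^1(S_{mn},\Q)=H^1(S_n,\Q)$, and for $H^3$ by duality. Parallel transport identifies the data $\cH_m$ of nearby members for all $m$, and Theorem \ref{main} applies.\Qed

\section{Bidouble cover examples}\label{examples}

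For each $k\ge2$ we construct minimal surfaces of general type $S^t$, with $t$ in a small disc, such that:
\begin{description}
\item[$\cdot$] $p_g=k$, $q=1$, $K^2=4k$ and $g=2$;
\item[$\cdot$] for every $n$, the datum $\cH_n(S^t)$ does not depend on $t$;
\item[$\cdot$] each isomorphism class occurs for finitely many $t$ only.
\end{description}
So, among surfaces with $q=1$, the statement of Theorem \ref{main} holds exactly for $p_g=1$. Also the hypothesis of simplicity cannot be dropped from Theorem \ref{simple}.

\medskip\noindent{\bf$\cdot$ Construction of $S^t$}

Let $C_1,C_2\to E$ be double covers of an elliptic curve, branched on disjoint reduced divisors $D_1,D_2$ of degrees $2$ and $2k-2$. For small $t\in\C$, the bidouble cover
$$C^t:=C_1\times_E\tau_t^*C_2$$
of $E$ is smooth and connected, of genus $2k+1$. Its Galois group $G$ is generated by the involutions $i_1,i_2$ of the two factors.

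Let $B$ be a smooth curve of genus $2$ with equation $y^2=x^6+ax^4+bx^2+1$. Let $G$ act on $B$ by $i_1(x,y)=(-x,y)$ and $i_2(x,y)=(-x,-y)$. Then $B/G=\mathbb P^1$ and $H^1(B,\Q)=H_1\oplus H_2$. Here $H_s$ has rank $2$, $i_s$ acts on it as $-1$ and the other generator acts trivially.

The diagonal action on $C^t\times B$ has finitely many points with non-trivial stabilizer, and these stabilizers have order $2$. So the quotient is a nodal bidouble cover of $E\times\mathbb P^1$ with ample canonical class. Its minimal resolution $S^t$ is minimal of general type, with $K^2=8\cdot2k/4=4k$.

\medskip\noindent{\bf$\cdot$ The Hodge structures}

Put $C_{s,n}:=C_s\times_EE_n$. The K\"unneth formula gives $H^1(S^t_n,\Q)=H^1(E_n,\Q)$. It also shows that $H^2(S^t_n,\Q)$ is the sum of
$$H^1(C_{1,n})^-\otimes H_1\ \oplus\ H^1(\tau_t^*C_{2,n})^-\otimes H_2$$
and of the span of the two fibre classes and the exceptional curves. In particular $q(S^t)=1$, $p_g(S^t)=1+(k-1)=k$, and $S^t\to E$ is the Albanese fibration.

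The curves $\tau_t^*C_{2,n}$, with their involutions, form a trivial family. So the variation $H^*(S_n^t)$ is constant, and parallel transport gives $\cH_n(S^t)\cong\cH_n(S^0)$.

\medskip\noindent{\bf$\cdot$ Variation in moduli}

The critical values of the Albanese fibration of $S^t$ form the set $D_1\cup(D_2-t)$. An isomorphism $S^{t_0}\cong S^t$ induces an automorphism of the curve $E$ that matches the two sets. Only finitely many automorphisms of $E$ send some point of the first set to a given point of $D_1$, and each of them leaves finitely many possibilities for $t$.

\begin{thebibliography}{EGW}
\bibitem[At]{At} M. F. Atiyah, {\em Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957).
\bibitem[BC]{BC} I. Bauer, F. Catanese, {\em Symmetry and variation of Hodge structures}, Asian J. Math. 8 (2004).
\bibitem[BSS]{BSS} B. Bhatt, C. Schnell, P. Scholze, {\em Vanishing theorems for perverse sheaves on abelian varieties, revisited}, Selecta Math. 24 (2018).
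\bibitem[Ca]{Ca} F. Catanese, {\em On a class of surfaces of general type}, in Algebraic Surfaces, CIME, Liguori (1981).
\bibitem[CC]{CC} F. Catanese, C. Ciliberto, {\em Symmetric products of elliptic curves and surfaces of general type with $p_g=q=1$}, J. Algebraic Geom. 2 (1993).
\bibitem[CDK]{CDK} E. Cattani, P. Deligne, A. Kaplan, {\em On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995).
\bibitem[CP]{CP} F. Catanese, R. Pignatelli, {\em Fibrations of low genus, I}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\bibitem[CS]{CS} D. Cartwright, T. Steger, {\em Enumeration of the 50 fake projective planes}, C. R. Math. Acad. Sci. Paris 348 (2010).
\bibitem[De]{De} P. Deligne, {\em Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem[EGW]{EGW} P. Engel, F. Greer, A. Ward, {\em Periods of elliptic surfaces with $p_g=q=1$}, arXiv:2308.04563.
\bibitem[Gi]{Gi} D. Gieseker, {\em Global moduli for surfaces of general type}, Invent. Math. 43 (1977).
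\bibitem[GL]{GL} O. Gabber, F. Loeser, {\em Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).
\bibitem[Ho]{Ho} E. Horikawa, {\em On the periods of Enriques surfaces, I}, Math. Ann. 234 (1978).
\bibitem[KM]{KM} T. Kr\"amer, M. Maculan, {\em Arithmetic finiteness of very irregular varieties}, arXiv:2310.08485.
\bibitem[KW]{KW} T. Kr\"amer, R. Weissauer, {\em Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. 24 (2015).
\bibitem[LS]{LS} B. Lawrence, W. Sawin, {\em The Shafarevich conjecture for hypersurfaces in abelian varieties}, arXiv:2004.09046.
\bibitem[Ly]{Ly} C. Lyons, {\em The Tate conjecture for a family of surfaces of general type with $p_g=q=1$ and $K^2=3$}, Amer. J. Math. 137 (2015).
\bibitem[Po]{Po} F. Polizzi, {\em On surfaces of general type with $p_g=q=1$ isogenous to a product of curves}, Comm. Algebra 36 (2008).
\bibitem[PPS]{PPS} G. Pareschi, M. Popa, C. Schnell, {\em Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds}, Geom. Topol. 21 (2017).
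\bibitem[Re]{Re} I. Reider, {\em On the infinitesimal Torelli theorem for certain irregular surfaces of general type}, Math. Ann. 280 (1988).
\bibitem[Ri]{Ri} C. Rito, {\em Involutions on surfaces with $p_g=q=1$}, Collect. Math. 61 (2010).
\bibitem[Sa]{Sa} M. Saito, {\em Modules de Hodge polarisables}, Publ. RIMS 24 (1988); {\em Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[Sch]{Sch} W. Schmid, {\em Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).
\bibitem[Se]{Se} J.-P. Serre, appendix to K. Lauter, {\em Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields}, J. Algebraic Geom. 10 (2001).
\bibitem[Zu]{Zu} S. Zucker, {\em Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).
\end{thebibliography}

\end{document}
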